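\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Map}{Map}

\title[A short proof of the periodic Whitehead theorem]{A short proof of the Whitehead theorem for periodic homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Whitehead theorem of Barthel, Heuts, and Meier for $v_n$-periodic homotopy groups, by comparing the fiber of a map with the loop space of its cofiber.
\end{abstract}

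\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Whitehead's theorem \cite{whitehead}, homotopy groups decide whether a map of CW-complexes is an equivalence. It is natural to ask which chromatic invariants do the same. For nilpotent spaces the Morava $K$-theories, taken over all heights and primes, suffice by work of Bousfield \cite{bousfield82} and of Hopkins and Ravenel \cite{hopkinsravenel}. Barthel, Heuts, and Meier \cite{bhm} found a counterpart for the periodic homotopy groups of finite complexes. The purpose of this paper is to simplify its proof.

Fix a prime $p$. For $n\geq 1$, choose a finite complex $V$ of type $n$ with a $v_n$ self-map $v\colon \Sigma^eV\to V$, as provided by Hopkins and Smith \cite{hopkinssmith}. The \emph{$v_n$-periodic homotopy groups} of a pointed space $X$ are the groups $v^{-1}\pi_*\Map_*(V,X)$, obtained by inverting precomposition with $v$.

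\begin{defn}
Let $f\colon X\to Y$ be a map of pointed nilpotent spaces with homotopy fiber $F$. For $n\geq 1$, it is a \emph{$v_n$-equivalence} if it induces an isomorphism on $v_n$-periodic homotopy groups; this does not depend on $V$ or $v$. It is a \emph{$v_0$-equivalence} if it is a rational equivalence. It is \emph{simple} if $F$ is connected, $\pi_1F$ is abelian, and the action of $\pi_1X$ on $\pi_*F$ is trivial.
\end{defn}

For instance, all maps of simply-connected spaces are simple. We prove the following result, which is \cite[Theorem 1.4]{bhm}.

\begin{thm}[Barthel--Heuts--Meier]\label{thm:main}
A simple map $f\colon X\to Y$ between pointed nilpotent finite CW-complexes which is a $v_n$-equivalence for all $n\geq 0$ is a $p$-local equivalence.
\end{thm}

The idea is as follows. Let $C$ be the cofiber of $f$, and suppose that the fiber has a lowest nonzero homotopy group $\pi=\pi_nF$. By the Hurewicz theorem, the corresponding Postnikov map factors as
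\[
F\longrightarrow \Omega C\longrightarrow K(\pi,n).
\]
Now apply reduced integral Morava $K$-theory of height $n$. The composite becomes an isomorphism, since $F$ has no periodic homotopy. The middle term is killed by a power of $p$, since $C$ is finite and rationally trivial. But no power of $p$ kills the right-hand term.

We rely on the same two external results as \cite{bhm}: the Ravenel--Wilson calculation (Theorem~\ref{thm:RW}) and a theorem of Bousfield (Theorem~\ref{thm:bousfield}). The idea of testing the lowest homotopy group of $F$ with integral Morava $K$-theory is also due to \cite{bhm}. Our Lemma~\ref{lem:EM} and Proposition~\ref{prop:postnikov} are weak forms of Propositions 2.4 and 3.4 there, and we reprove them along the same lines. Finer comparisons of periodic homotopy with periodic homology have since been obtained by Barkan, Heuts, and Shi \cite{bhs}, but are not needed here.

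What is new is the way finiteness enters. The proof in \cite{bhm} climbs the Moore--Postnikov tower of $f$. Its main step, \cite[Lemma 4.7]{bhm}, shows that the total space of a principal $K(\pi,n)$-fibration over $Y$ cannot have finitely generated integral Morava $K$-theory. This takes a ring structure on that theory, the Pontryagin ring of $K(\pi,n)$, an action of this ring on a spectral sequence, and an induction through the pages that tracks the action modulo a Serre class. The factorization through $\Omega C$ replaces all of this by Lemma~\ref{lem:loop}, an edge homomorphism argument valid in any homology theory. We claim no novelty for the map $F\to\Omega C$ itself, which is classical (see Ganea \cite{ganea}), or for that lemma; exponent results of a similar kind for loop spaces appear in the work of Levi \cite{levi}.

Section~\ref{sec:exponents} contains the two statements about powers of $p$. Section~\ref{sec:periodic} treats the Postnikov map of a space without periodic homotopy, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

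\subsection*{Conventions}
Spaces are pointed and have the homotopy type of CW-complexes. As in \cite{bhm}, the spaces $X$ and $Y$ are connected, nilpotent, and implicitly localized at $p$, so that ``finite'' refers to the $p$-localization of a finite complex.\footnote{This loses nothing if $f$ is given before localization. Localization preserves fiber sequences of connected nilpotent spaces \cite[Chapter V]{bousfieldkan} and tensors periodic homotopy groups with $\Z_{(p)}$. It also preserves simplicity. Indeed, an element of $\pi_1X_{(p)}$ acts unipotently on $\pi_jF_{(p)}$, and its $k$th power comes from $\pi_1X$, hence acts trivially, for some $k$ prime to $p$. A unipotent automorphism of a $\Z_{(p)}$-module whose order is prime to $p$ is the identity.} We write $Z\langle j\rangle$ for the $j$-connected cover of $Z$. Ordinary homology has integer coefficients unless indicated, and a bar denotes reduced homology. A space $Z$ is \emph{$h$-acyclic} if $\overline{h}_*Z=0$. A graded abelian group \emph{has an exponent} if a single power of $p$ annihilates it.

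\section{Exponents and integral Morava $K$-theories}\label{sec:exponents}

In this section we show that exponents distinguish Eilenberg--Mac Lane spaces from loop spaces of finite torsion complexes.

For $n\geq 1$, the \emph{integral Morava $K$-theory} $\K(n)$ is obtained from $MU_{(p)}$ by killing the polynomial generators other than $v_n$ and inverting $v_n$ \cite[Chapter V]{ekmm}. We need to know only that it is a $p$-local spectrum which fits in a cofiber sequence
\[
\K(n)\xrightarrow{\ p\ }\K(n)\longrightarrow K(n).
\]

\begin{thm}[Ravenel--Wilson \cite{ravenelwilson}; for $p=2$ see {\cite[Appendix]{johnsonwilson}}]\label{thm:RW}
Let $A$ be a nonzero finite abelian $p$-group and let $n,j\geq 1$. Then $\overline{K(n)}_*K(A,j)$ is concentrated in even degrees, and it vanishes if and only if $j>n$.
\end{thm}

The calculation is made for cyclic groups, and the K\"unneth isomorphism gives the form above. Since homology commutes with filtered colimits, the vanishing for $j>n$ holds for every abelian $p$-primary torsion group $A$.

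\begin{lem}\label{lem:EM}
If $\pi$ is a nonzero finite abelian $p$-group and $n\geq 1$, then $\overline{\K(n)}_*K(\pi,n)$ has no exponent.
\end{lem}

\begin{proof}
Put $M_*=\overline{\K(n)}_*K(\pi,n)$ and $N_*=\overline{K(n)}_*K(\pi,n)$, so that there is a long exact sequence
\[
\cdots\longrightarrow N_{t+1}\longrightarrow M_t\xrightarrow{\ p\ }M_t\longrightarrow N_t\longrightarrow\cdots.
\]
By Theorem~\ref{thm:RW} we have $N_*\neq 0$, so $M_t\neq 0$ for some $t$. By evenness one of $N_{t+1}$ and $N_t$ is zero. Hence multiplication by $p$ on $M_t$ is injective or surjective, and in neither case is it nilpotent.
\end{proof}

\begin{lem}\label{lem:loop}
Let $C$ be a simply-connected space such that $\bigoplus_s\overline{H}_sC$ is a finite $p$-group. Then $\overline{h}_*(\Omega C)$ has an exponent for every spectrum $h$.
\end{lem}

\begin{proof}
Choose a power $q$ of $p$ which kills $\overline{H}_*C$, and $m\geq 1$ such that $H_sC=0$ for $s>m$. Consider the Serre spectral sequence \cite[Chapter 15]{switzer} of the path fibration,\footnote{The spectrum $h$ need not be connective. The spectral sequence comes from filtering $PC$ by the preimages of the skeleta of $C$. It converges because this filtration is bounded below and $h_*(PC)$ is the colimit of the homology groups of its stages.}
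\[
E^2_{s,t}=H_s\bigl(C;h_t(\Omega C)\bigr)\Longrightarrow h_{s+t}(PC)=h_{s+t}(*).
\]
By the split universal coefficient sequence, $E^2_{s,t}$ is killed by $q$ for $s>0$ and is zero for $s>m+1$. The edge homomorphism, whose kernel is $\overline{h}_t(\Omega C)$, is therefore the composite
\[
h_t(\Omega C)=E^2_{0,t}\twoheadrightarrow E^3_{0,t}\twoheadrightarrow\cdots\twoheadrightarrow E^{m+2}_{0,t}=E^\infty_{0,t}\hookrightarrow h_t(*).
\]
The kernel of each of these $m$ surjections is the image of a differential from a column $s>0$, so it is killed by $q$. Thus $q^m$ kills $\overline{h}_t(\Omega C)$ for all $t$.
\end{proof}

\section{Periodic homotopy and Postnikov sections}\label{sec:periodic}

This section turns the vanishing of periodic homotopy groups into a statement about homology. The input is Bousfield's characterization of the maps inverted by unstable $L_n^f$-localization (see also \cite[Section 3.1]{heuts}). We state only one direction, for maps to a point.

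\begin{thm}[Bousfield {\cite[Corollary 4.8]{bousfield01}}]\label{thm:bousfield}
For each $n\geq 1$ there are a connected finite complex $V_{n+1}$ of type $n+1$ and an integer $d\geq n$ with the following property. If $Z$ is a $d$-connected $p$-local space and $Z\to *$ is a $v_i$-equivalence for $0\leq i\leq n$, then the $V_{n+1}$-nullification of $Z$ is contractible. In particular, $\Map_*(Z,W)\simeq *$ for every $p$-local space $W$ with $\Map_*(V_{n+1},W)\simeq *$.
\end{thm}

Such a space $Z$ is $K(n)$-acyclic. Indeed, $K(n)$-cohomology is the linear dual of $K(n)$-homology, and $V_{n+1}$ is $K(n)$-acyclic, so we may take $W=\Omega^\infty\Sigma^kK(n)$ for every $k$.

\begin{prop}\label{prop:postnikov}
Let $n\geq 1$, and let $F$ be an $(n-1)$-connected space whose homotopy groups are abelian $p$-primary torsion groups. If the $v_i$-periodic homotopy groups of $F$ vanish for $1\leq i\leq n$, then the Postnikov map $F\to K(\pi_nF,n)$ is a $\K(n)_*$-isomorphism.
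\end{prop}

\begin{proof}
We use that a fibration over a connected base with $h$-acyclic fiber is an $h_*$-isomorphism, as one sees from its Serre spectral sequence.

For any $V$, the map $\Map_*(V,F\langle d\rangle)\to\Map_*(V,F)$ is an isomorphism on $\pi_k$ for $k>d$. So $F\langle d\rangle$ has trivial $v_i$-periodic homotopy groups for $1\leq i\leq n$. It is also $p$-local and rationally trivial, hence $K(n)$-acyclic by Theorem~\ref{thm:bousfield}. For $j>n$, the base of the fiber sequence
\[
F\langle j\rangle\longrightarrow F\langle j-1\rangle\longrightarrow K(\pi_jF,j)
\]
is $K(n)$-acyclic by Theorem~\ref{thm:RW} and the comment following it. Descending from $j=d$, we find that $F\langle n\rangle$ is $K(n)$-acyclic.

It follows that $p$ acts invertibly on the $p$-local group $\overline{\K(n)}_*F\langle n\rangle$. This group therefore equals its rationalization $\overline{H}_*(F\langle n\rangle;\Q)\otimes\pi_*\K(n)$, which is zero because $F\langle n\rangle$ is simply-connected with torsion homotopy groups. So the fiber of $F\to K(\pi_nF,n)$ is $\K(n)$-acyclic.
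\end{proof}

\section{Proof of the main result}\label{sec:proof}

The basic case is a map $*\to Y$, whose fiber $\Omega Y$ is the loop space of its cofiber. There Lemma~\ref{lem:loop} and Proposition~\ref{prop:postnikov} apply to the same space. In general the two spaces differ, but they have the same lowest homotopy group, and this is enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ and $C$ be the homotopy fiber and cofiber of $f$. Since $f$ is simple, $F$ is connected and its homotopy groups are abelian. Since $f$ is a rational equivalence of $p$-local nilpotent spaces, the long exact homotopy sequence shows that these groups are $p$-primary torsion. Likewise, the long exact sequence of periodic homotopy groups shows that the $v_i$-periodic homotopy groups of $F$ vanish for all $i\geq 1$. Finally, $\bigoplus_s\overline{H}_sC$ is a finitely generated $\Z_{(p)}$-module because $X$ and $Y$ are finite. It is rationally trivial, so it is a finite $p$-group.

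Suppose that $f$ is not an equivalence, and let $n\geq 1$ be minimal with $\pi:=\pi_nF\neq 0$. We may take $f$ to be the inclusion of a subcomplex such that all cells of $Y$ outside $X$ have dimension greater than $n$. Then $C=Y/X$ is $n$-connected, and in particular simply-connected. A point of $F$ is a path in $Y$ from a point of $X$ to the basepoint, so collapsing $X$ defines a map $g\colon F\to\Omega C$. Its effect on $\pi_n$ is the top arrow of the commutative square
\[
\begin{tikzcd}
\pi_nF=\pi_{n+1}(Y,X) \ar{r}\ar{d} & \pi_{n+1}C=\pi_n\Omega C \ar{d} \\
H_{n+1}(Y,X) \ar{r}{\cong} & H_{n+1}C.
\end{tikzcd}
\]
The right arrow is an isomorphism by the Hurewicz theorem. By the relative Hurewicz theorem \cite[Theorem 4.37]{hatcher}, the left arrow is the quotient by the action of $\pi_1X$, and this action is trivial because $f$ is simple. Hence $\pi_ng$ is an isomorphism, and $\pi\cong H_{n+1}C$ is a finite abelian $p$-group.

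As $F$ and $\Omega C$ are both $(n-1)$-connected, $g$ identifies their $n$th Postnikov sections. The Postnikov map of $F$ thus factors as
\[
F\xrightarrow{\ g\ }\Omega C\longrightarrow K(\pi,n).
\]
By Proposition~\ref{prop:postnikov} this composite is a $\K(n)_*$-isomorphism, so
\[
\overline{\K(n)}_*(\Omega C)\longrightarrow\overline{\K(n)}_*K(\pi,n)
\]
is surjective. The source has an exponent by Lemma~\ref{lem:loop}, whereas the target has none by Lemma~\ref{lem:EM}. This is a contradiction.
\end{proof}

\begin{rem}
Finiteness was used only for the homology of $C$, and the contradiction involves only heights at most $n$. The same proof therefore gives the following. Let $f\colon X\to Y$ be a simple map of $p$-local nilpotent spaces, not necessarily finite, such that $\bigoplus_sH_s(Y,X)$ is finitely generated over $\Z_{(p)}$. If $f$ is a $v_i$-equivalence for $0\leq i\leq r$, then its homotopy fiber is $r$-connected.

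Moreover, $\pi_1X$ needs to act trivially only on the lowest nonzero homotopy group of $F$. So the proof also covers \cite[Proposition 4.1]{bhm}, which concerns $X\to *$ for a nilpotent finite space $X$ with abelian fundamental group.
\end{rem}

\end{document}
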